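# Superradiant instability of solitary waves in the Gross–Neveu and Soler models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the nonlinear Dirac equation with scalar self-interaction in one, two and three dimensions, we prove that solitary waves amplify incident radiation and become unstable when this radiation is returned to them. In the Gross–Neveu model with any integer power, every solitary wave is linearly and orbitally unstable on every sufficiently long circle, with growth rate at least of order $1/L$. The same holds for nondegenerate Soler waves in every sufficiently large MIT bag. In the whole space, an arbitrarily small compactly supported potential causes instability. For quintic and higher nonlinearities on the line, finitely many arbitrarily distant copies of a solitary wave destabilize one another. We assume neither small amplitude nor any numerical information. We also identify the only focusing nonlinearity whose small solitary waves are all exceptional.

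## 1. Introduction

The Soler model [So], and its one-dimensional version known as the massive Gross–Neveu model, are the basic classical models of a self-interacting spinor field. Their energy is unbounded in both directions, so their solitary waves are not minimizers. A central question is whether the continuum of negative energy makes these waves unstable.

For a single wave in empty space, the evidence says that it often does not. Comech, Phan and Stefanov [CPS] proved asymptotic stability in one dimension for quintic and higher nonlinearities, under spectral assumptions which they checked numerically. See [PS] for a model with a potential and [BCu] for a conditional result in three dimensions. Spectral stability of weakly relativistic waves is studied in [BC] and, in the cubic one-dimensional case, in [BCLM].

In this paper we show that such stability depends on the wave being isolated. A positive energy wave falling on a solitary wave comes out amplified, accompanied by a wave of negative energy. A wall, a periodic boundary condition, a weak potential, or other solitary waves can send this radiation back, and it then grows exponentially. This applies in particular to the pure power waves covered by the theorem of [CPS]. Nothing similar happens for the cubic Schrödinger equation, whose periodic waves approximating the soliton are orbitally stable [An].

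The result bears on a disagreement about numerics. The simulations in [SQM] showed instabilities which the spectrum on the line does not predict. It was observed in [CPS] that their onset times grow almost proportionally to the size of the domain. This was read as evidence against linear instability, and attributed to reflected waves generating harmonics which the grid cannot resolve. We prove that the continuous problem with reflecting or periodic boundaries has a linear instability with exactly this scaling.

The closest earlier work is that of Lakoba [La]. He studied instabilities of the split-step method for the cubic model, numerically and by formal high wavenumber asymptotics, and traced some of them to radiation remaining in the periodic domain. Finite size instabilities caused by bands of opposite Krein signature are also known from computations on lattices [MA, JK]. The idea of enclosing an amplifier by a mirror is that of the black hole bomb [PT]. Superradiant scattering by scalar Q-balls, where the particle number of the radiation is conserved, was found in [SXZ]. We know of no earlier proof of such an instability for Dirac solitary waves.

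The main difficulty is to show that amplification occurs at all, since it concerns the scattering matrix of a non-selfadjoint system with large and generally non-explicit coefficients. We continue the relevant coefficient analytically from the essential spectrum to the origin. There, gauge invariance forces it to be nonzero.

The results are stated in Section 2. Section 3 describes the solitary waves and the linearization. Section 4 is the core of the paper and proves amplification. Section 5 constructs the unstable eigenvalues, and Section 6 deduces nonlinear instability. The exceptional nonlinearity is treated in the Appendix.

## 2. Main results

Let $n\in\{1,2,3\}$ and let $D_m=-i\alpha\cdot\nabla+\beta$ be the Dirac operator of mass one. We consider
$$
i\partial_t\psi=D_m\psi+\big(V-f(\psi^*\beta\psi)\big)\beta\psi ,\tag{2.1}
$$
where $V=0$ unless stated otherwise.

We work in the usual invariant class $X$ of spinors described by two functions $(v,u)$ of $r=|x|$. These are $(v,\ u\operatorname{sgn}x)$ for $n=1$, $(v,\ ie^{i\theta}u)$ for $n=2$, and $(v\chi,\ iu\,r^{-1}(\sigma\cdot x)\chi)$ for $n=3$, with a fixed unit vector $\chi\in\mathbb C^2$. On such pairs,
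$$
D_m=\begin{bmatrix}1&\partial_r+\frac{n-1}{r}\\-\partial_r&-1\end{bmatrix},\qquad \beta=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
$$

Let $\phi e^{-i\omega t}$ be a nonzero solitary wave, with $0<\omega<1$ and $\phi=(v,u)\in X$ real, smooth and tending to zero at infinity. Put $s=v^2-u^2$, $\delta=\sqrt{1-\omega^2}$, $Q=\|\phi\|_{L^2}^2$, and
$$
L_0=D_m-\omega-f(s)\beta,\qquad L_1=L_0-2f'(s)\,\beta\phi\,(\beta\phi)^T .
$$

**Assumption 2.1.** The function $f$ is real-analytic on an open interval containing $0$ and the range of $s$, and $f(0)=0$. Moreover:

1. $L_1$ has trivial kernel in $X\cap L^2$.
2. If $n=1$, then $f'(0)\,\delta\,Q'(\omega)\ne-2$.

Here $Q'(\omega)=2\langle\phi,L_1^{-1}\phi\rangle$ is the derivative of the charge along the branch of solitary waves.

**Remark 2.2.** For $n=1$, condition 1 always holds, because the solution of $L_1R=0$ decaying at $+\infty$ is $\phi'\notin X$. Condition 2 is automatic if $f'(0)=0$. For $f(s)=s$ one has $Q=2\delta/\omega$, so $\delta Q'=-2/\omega^2\neq-2$. Thus *for $n=1$ and $f(s)=s^k$, $k\in\mathbb N$, the assumption holds for every $\omega\in(0,1)$*. For $n=2,3$, condition 1 is the standard nondegeneracy hypothesis.

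Substitute $\psi=(\phi+\rho_+e^{-izt}+\bar\rho_-e^{i\bar zt})e^{-i\omega t}$ and linearize. The pair $\Psi=(\rho_+,\rho_-)$ satisfies
$$
(L_0\mp z)\rho_\pm=f'(s)(\sigma_++\sigma_-)\,\beta\phi,\qquad \sigma_\pm=\phi^T\beta\rho_\pm .\tag{2.2}
$$
The corresponding eigenvalue of the linearized operator is $\lambda=-iz$, so instability means $\operatorname{Im}z>0$.

For $z>1+\omega$ both components oscillate at infinity, with wavenumbers $\xi_\pm(z)=\sqrt{(z\pm\omega)^2-1}$. The component $\rho_+$ has energy $E_+=\omega+z>1$, and $\rho_-$ has energy $E_-=\omega-z<-1$. In these two *channels* we describe a vector $y\in\mathbb C^2$ by the coordinates
$$
c=\nu y_1\pm i\nu^{-1}y_2,\qquad d=\nu y_1\mp i\nu^{-1}y_2,\qquad \nu=\Big(\frac{E_\pm-1}{E_\pm+1}\Big)^{1/4}.\tag{2.3}
$$
As $r\to\infty$, the coordinates of $r^{(n-1)/2}\rho_\pm$ equal $(c_\pm e^{i\xi_\pm r},\,d_\pm e^{-i\xi_\pm r})+o(1)$. The constants $c_\pm$ are the outgoing amplitudes and $d_\pm$ the incoming ones.

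**Theorem 2.3 (Superradiance).** *Let Assumption 2.1 hold. There is an open dense set $\mathcal Z\subset(1+\omega,\infty)$ such that for $z\in\mathcal Z$ the system (2.2) has a unique solution in $X$, regular at the origin, with $(d_+,d_-)=(1,0)$. This solution satisfies*
$$
G(z):=|c_+|^2>1,\qquad |c_-|^2=G(z)-1 .
$$

For $z\in\mathcal Z$, let $\gamma(z)$ be the unique positive root of
$$
\cosh\big((\xi_+'+\xi_-')\gamma\big)=\sqrt{G}\,\cosh\big((\xi_+'-\xi_-')\gamma\big).\tag{2.4}
$$

By a *box of size $L$* we mean either the circle $\mathbb R/2L\mathbb Z$, for $n=1$, or the ball $|x|\le L$ with the MIT bag boundary condition. In the class $X$ these amount to $u(L)=0$ and $u(L)=v(L)$, respectively. For large $L$, the box carries a locally unique standing wave $\phi_Le^{-i\omega t}$ exponentially close to $\phi e^{-i\omega t}$ (Lemma 3.2).

We call a standing wave *orbitally unstable* if solutions in $X$ starting arbitrarily close to it leave a fixed neighborhood of its $\mathbf U(1)$-orbit. The norm is that of $H^1$ for $n=1$ and of $H^2$ for $n=2,3$.

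**Theorem 2.4 (Instability in every large box).** *Let Assumption 2.1 hold, and let $z_0\in\mathcal Z$ and $0<\eta<\gamma(z_0)$. There is $c>0$ such that, for every sufficiently large $L$, the linearization at $\phi_L$ has at least $cL$ eigenvalues with*
$$
|L\operatorname{Re}\lambda-\gamma(z_0)|<\eta,\qquad |\operatorname{Im}\lambda+z_0|<\eta ,
$$
*and the wave $\phi_Le^{-i\omega t}$ is orbitally unstable.*

For waves which are linearly stable on the line, the order $1/L$ is sharp; see Proposition 5.2.

**Theorem 2.5 (Structural instability).** *Let Assumption 2.1 hold. For every $\varepsilon>0$ and $j\in\mathbb N$ there is a real radial $V\in C_c^\infty(\mathbb R^n)$ with $\|V\|_{C^j}<\varepsilon$ such that (2.1) on $\mathbb R^n$ has a linearly and orbitally unstable solitary wave $\phi_Ve^{-i\omega t}$ with $|\phi_V-\phi|\le\varepsilon e^{-\delta r/2}$.*

The next theorem involves neither boundaries nor potentials.

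**Theorem 2.6 (Instability of clusters).** *Let $n=1$, let $f$ be analytic as above with $f(s)=O(s^2)$, and let $\phi e^{-i\omega t}$ be any solitary wave as above. There are $N\in\mathbb N$ and $c,C>0$ such that for every large $L$ there are points $x_1<\dots<x_N$, with $L\le x_{j+1}-x_j\le CL$, having the following properties.*

1. *The linearization at $\Phi=\sum_j\phi(\cdot-x_j)$ has an eigenvalue with $\operatorname{Re}\lambda\ge c/L$.*
2. *For every $\varepsilon\in[e^{-\sqrt L},L^{-13}]$ there is a solution of (2.1) on $\mathbb R$ with $\|\psi(0)-\Phi\|_{H^1}=\varepsilon$ such that, at some time $0<t\le CL\log(1/\varepsilon)$,*
$$
\inf_{\theta_j,\,y_j}\Big\|\psi(t)-\sum_{j=1}^Ne^{i\theta_j}\phi(\cdot-y_j)\Big\|_{H^1}\ge\varepsilon^{2/3}.
$$

Finally, condition 2 of Assumption 2.1 cannot be dropped. Define $f_*$ parametrically by
$$
s=Te^{-T},\qquad f_*(s)=1-e^{-T}\,\frac{1-2T}{1-T},\qquad T<1 .
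$$

**Theorem 2.7 (The exception).** *Let $n=1$. For $f=f_*$, any $\omega\in(1/e,1)$ and any $z>1+\omega$, every solution of (2.2) in $X$ has $|c_\pm|=|d_\pm|$. Conversely, suppose that $f$ is analytic, $f(0)=0<f'(0)$, and condition 2 fails for all $\omega$ close to $1$. Then $f(s)=f_*(f'(0)s/2)$.*

**Remark 2.8.** In Theorem 2.4, the neighborhood which the solutions leave may depend on $L$. We do not decide whether a single wave in empty space is spectrally stable. In particular, the conjecture in [CPS] that the Evans function has no zeros beyond the embedded thresholds is neither used nor settled here.

## 3. Solitary waves in the whole space and in a box

### 3.1. Properties of solitary waves

Put $\ell=(n-1)/2$. The free equation $(D_m-E)y=0$ reads
$$
(r^\ell y)'=\Big(A_E+\frac\ell r\beta\Big)r^\ell y,\qquad A_E=-\begin{bmatrix}0&1+E\\1-E&0\end{bmatrix},\qquad A_E^2=1-E^2 .
$$
The matrices $A_E$ and $\beta$ anticommute. Hence, for $E\neq\pm1$ and large $|r|$, the substitution
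$$
r^\ell y=\Big(1-\frac{\ell}{2r}A_E^{-1}\beta\Big)\hat y\tag{3.1}
$$
gives $\hat y'=(A_E+O(|r|^{-2}))\hat y$. The remainder is absent for $n=1$.

Let $\varkappa=\delta/(1+\omega)$. The vectors $e_d=(1,\varkappa)$ and $e_g=(1,-\varkappa)$ are eigenvectors of $A_\omega$ with eigenvalues $-\delta$ and $\delta$.

**Lemma 3.1.** *One has $\phi=r^{-\ell}e^{-\delta r}(a_\phi e_d+o(1))$ with $a_\phi\ne0$. The function $\phi$ extends holomorphically to a half-plane $\operatorname{Re}r\ge r_0$, where $|\phi|\le Ce^{-\delta\operatorname{Re}r}$. If $n=1$, then $e^{\delta r}\phi$ is a convergent power series in $e^{-2\delta r}$ there.*

*Proof.* The function $\phi$ tends to zero and solves a linear system with a hyperbolic limit, so it decays exponentially. Thus $f(s)$ is integrable, and (3.1) together with Levinson's theorem gives the asymptotics.

The function $y=e^{\delta r}\hat\phi$ satisfies
$$
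y(r)=a_\phi e_d-\int_0^\infty e^{-t(A_\omega+\delta)}\mathcal N\big(r+t,y(r+t)\big)\,dt .
$$
Here $\mathcal N$ is holomorphic, vanishes at $y=0$, and has Lipschitz constant $O(|r|^{-2}+e^{-2\delta\operatorname{Re}r})$ on bounded sets. The exponential is bounded for $t\ge0$. For large $r_0$ this is therefore a contraction, both on the real ray and among bounded holomorphic functions on the half-plane. For $n=1$ the equation is invariant under $r\mapsto r+i\pi/\delta$, and so is its solution. ∎

Let $R_0$ be the solution of $L_1R_0=0$ with $R_0(0)=(1,0)$. By condition 1 it does not decay, so
$$
R_0=r^{-\ell}e^{\delta r}(a_0e_g+o(1)),\qquad a_0\ne0 .\tag{3.2}
$$

**Lemma 3.2.** *Consider either a box of size $L$, or the whole space with potential $V_0(r-L)$, where $V_0\in C_c^\infty(0,\infty)$ and $\|V_0\|_\infty$ is sufficiently small. For large $L$ there is a locally unique real standing wave profile $\phi_L\in X$ of frequency $\omega$ with*
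$$
\|\phi_L-\phi\|_*:=\sup_r e^{\delta r/2}|\phi_L-\phi|\le Ce^{-\delta L/2}.
$$

*Proof.* Let $R_\infty$ be a nonzero decaying solution of $L_1R=0$. It is $O(r^{1-n})$ at the origin. Since $e_g$ satisfies neither boundary condition, there is a solution $R_L=R_\infty+O(e^{-2\delta L})R_0$ satisfying the condition at $r=L$. Up to a factor independent of $L$, the inverse of $L_1$ in the box is
$$
F\mapsto R_L(r)\int_0^rR_0\cdot F\,t^{n-1}dt+R_0(r)\int_r^LR_L\cdot F\,t^{n-1}dt .
$$
It is bounded in $\|\cdot\|_*$ uniformly for large $L$, including $L=\infty$.

In the box, choose $h=O(e^{-2\delta L})R_0$ so that $\phi+h$ satisfies the boundary condition. Then $\|h\|_*\le Ce^{-\delta L/2}$. The equation for $g=\phi_L-\phi-h$ has the form $L_1g=O(|h+g|^2)$ and is solved by contraction.

In the whole space, $g=\phi_L-\phi$ must solve $L_1g=-V\beta(\phi+g)+O(|g|^2)$. Since $\|V\phi\|_*\le Ce^{-\delta L/2}$, the same argument applies. ∎

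### 3.2. Linearization at a solitary wave

For two solutions $\Psi^1,\Psi^2$ of (2.2), define
$$
j_\pm(\Psi^1,\Psi^2)=[\rho^1_\pm,\rho^2_\pm],\qquad [a,b]=r^{n-1}(a_1b_2-a_2b_1).
$$
Since $[a,b]'=r^{n-1}(a\cdot L_0b-b\cdot L_0a)$, we have
$$
j_+'=-j_-'=r^{n-1}f'(s)\big(\sigma^1_+\sigma^2_--\sigma^2_+\sigma^1_-\big).\tag{3.3}
$$
Thus $\Omega=j_++j_-$ does not depend on $r$.

The solutions in $X$ which are regular at the origin form a plane on which $\Omega=0$. From now on $\Psi^1,\Psi^2$ denote its basis with
$$
\Psi^1(0)=(R_0(0),R_0(0)),\qquad \Psi^2(0)=(\phi(0),-\phi(0)).
$$
These solutions are entire in $z$ and real for real $z$. Gauge invariance gives $L_0\phi=0$, so
$$
\Psi^1=(R_0,R_0),\qquad\Psi^2=(\phi,-\phi)\qquad\text{at }z=0.\tag{3.4}
$$
Whenever the integral converges, we define the *mixing function*
$$
M(z)=\lim_{r\to\infty}j_+(\Psi^1,\Psi^2)=\int_0^\infty f'(s)\big(\sigma^1_+\sigma^2_--\sigma^2_+\sigma^1_-\big)r^{n-1}dr .\tag{3.5}
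$$

Applying (3.1) in each channel brings (2.2) to the form
$$
\hat\Psi'=\big(A(z)+K+W\big)\hat\Psi,\qquad A(z)=A_{\omega+z}\oplus A_{\omega-z}.\tag{3.6}
$$
Here $K=O(|r|^{-2})$ does not couple the channels, and $W=O(|\phi|^2)$. The eigenvalues of $A(z)$ are $\pm\kappa_+$ and $\pm\kappa_-$, where
$$
\kappa_\pm=\sqrt{1-(\omega\pm z)^2},\qquad\operatorname{Re}\kappa_\pm\ge0 .
$$
We write $p=\kappa_++\kappa_-$. On $(1+\omega,\infty)$, approached from above, $\kappa_\pm=-i\xi_\pm$.

Let $z>1+\omega$. Since $K+W$ is integrable, the amplitudes of Section 2 exist and are continuous in $z$. In the coordinates (2.3), the forms $j_\pm$ at infinity are
$$
j_\pm=\pm\frac1{2i}\,d_\pm\wedge c_\pm .\tag{3.7}
$$
The real solutions $\Psi^k$ have amplitudes $c^k_\pm$ and $d^k_\pm=\overline{c^k_\pm}$. Since $\Omega(\Psi^1,\Psi^2)=0$,
$$
\operatorname{Im}\big(\overline{c^1_+}c^2_+\big)=\operatorname{Im}\big(\overline{c^1_-}c^2_-\big)=M .
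$$
Define
$$
\mathsf a=c^1_+c^2_--c^2_+c^1_-,\qquad \mathsf b=c^1_+\overline{c^2_-}-c^2_+\overline{c^1_-}.
$$
Expanding the squares gives
$$
|\mathsf b|^2-|\mathsf a|^2=4M^2 .\tag{3.8}
$$

If $\mathsf a\ne0$, the unique regular solution with $(d_+,d_-)=(1,0)$ is $(\overline{c^2_-}\Psi^1-\overline{c^1_-}\Psi^2)/\bar{\mathsf a}$. Its outgoing amplitudes are
$$
c_+=\mathsf b/\bar{\mathsf a},\qquad c_-=-2iM/\bar{\mathsf a}.\tag{3.9}
$$
Theorem 2.3 therefore reduces to showing that neither $\mathsf a$ nor $M$ vanishes on an interval.

## 4. Spectral theory for the linearized operator

### 4.1. The Jost solutions and the Evans function

The bivector $\Xi=r^{n-1}\Psi^1\wedge\Psi^2$ solves a linear system in $\Lambda^2\mathbb C^4$. The limiting matrix of this system has eigenvalues $\pm\kappa_+\pm\kappa_-$ and $0,0$.

Let $\operatorname{Im}z>0$ or $z>1+\omega$. No eigenvalue has smaller real part than $-p$. The Volterra equation from infinity therefore gives a solution $\Gamma$ asymptotic to $e^{-pr}$ times the corresponding eigenvector. It is holomorphic for $\operatorname{Im}z>0$ and continuous up to $(1+\omega,\infty)$. It represents the plane of decaying solutions when $\operatorname{Im}z>0$, and the plane $d_+=d_-=0$ when $z$ is real.

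**Lemma 4.1.** *The set $\{\mathsf a\neq0\}$ is open and dense in $(1+\omega,\infty)$.*

*Proof.* For real $z$, the Evans function $\Xi\wedge\Gamma$ is a nonzero multiple of $\bar{\mathsf a}$. If it vanished on an interval, it would vanish in the whole upper half-plane by Schwarz reflection. Every point there would be an eigenvalue. This is impossible for large $\operatorname{Im}z$, because (2.2) is a bounded perturbation of a selfadjoint problem. ∎

### 4.2. The mixing function

For each $\epsilon>0$ we have $|\Xi|\le C_\epsilon e^{(\operatorname{Re}p+\epsilon)r}$, locally uniformly in $z$. The integrand in (3.5) is a linear functional of $\Xi$ of size $O(e^{-2\delta r})$. Hence $M$ is holomorphic in the open set
$$
\mathcal U=\{z:\operatorname{Re}p(z)<2\delta\}.
$$
This set contains $[1+\omega,\infty)$. It also contains $(0,1-\omega]$, because $\sqrt{1-E^2}$ is strictly concave. The origin lies on its boundary, and
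$$
2\delta-p(z)=z^2/\delta^3+O(z^4).\tag{4.1}
$$

At $z=0$ the bivector $\Xi$ is bounded, by (3.4). So (3.5) converges there too, and
$$
M(0)=\lim_{r\to\infty}[R_0,\phi]=2\varkappa\,a_0a_\phi\neq0 .\tag{4.2}
$$

**Lemma 4.2.** *As $z\downarrow0$, one has $M(z)\to M(0)$ if $n\ge2$, and*
$$
M(z)\to M(0)\Big(1+\tfrac12f'(0)\,\delta\,Q'(\omega)\Big)\qquad\text{if }n=1 .
$$

*Proof.* For small $z$ the matrix $A(z)$ is uniformly diagonalizable. By (3.6), the propagator of the system for $\Xi$ from $t$ to $r\ge t\ge1$ is $O(e^{\operatorname{Re}p\,(r-t)})$.

**The case $n\ge2$.** Since $\Xi(\cdot,0)$ is bounded, Duhamel's formula gives $|\Xi(r,z)-\Xi(r,0)|\le Cze^{pr}$ for small $z>0$. By Lemma 3.1 and (4.1),
$$
|M(z)-M(0)|\le Cz+Cz\int_1^\infty e^{-cz^2r}\,\frac{dr}{r^{n-1}}\le Cz\log\frac1z .
$$

**The case $n=1$.** Now $K=0$ and $W=O(e^{-2\delta r})$. Uniformly for small complex $z$, variation of constants gives
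$$
\Xi(r,z)=b(z)\,e^{pr}\,\Xi_g(z)+O(e^{\delta r}).\tag{4.3}
$$
Here $b$ is holomorphic, and $\Xi_g$ is a holomorphic eigenvector with $\Xi_g(0)=(e_g,0)\wedge(0,e_g)$. By Cauchy's estimates, each Taylor coefficient of the remainder is $O(e^{\delta r})$.

To expand $b$, write $\rho_\pm=R\pm S$. Then (2.2) becomes
$$
L_1R=zS,\qquad L_0S=zR .\tag{4.4}
$$
Let $\varphi=L_1^{-1}\phi$. It is $O(e^{-\delta r/2})$ by the proof of Lemma 3.2. Adding a constant multiple of $z\Psi^1$ to $\Psi^2$ does not change $\Xi$. After a suitable such addition, $\Psi^2$ has
$$
R=z\varphi+O(z^3),\qquad S=\phi+z^2S_2+O(z^4),\qquad L_0S_2=\varphi .
$$
We have $S_2=e^{\delta r}(a_2e_g+o(1))$. Integrating $[\phi,S_2]'=\phi\cdot\varphi$ over $(0,\infty)$ yields
$$
-2\varkappa\,a_\phi a_2=Q'(\omega)/4 .
$$

The Taylor coefficients of $\Psi^1$ up to second order are $O(r^2e^{\delta r})$. Therefore, up to second order, the only term of $\Xi$ which is not $O(e^{\delta r})$ is $z^2(R_0,R_0)\wedge(S_2,-S_2)$. Comparison with (4.3) gives
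$$
b(z)=-2a_0a_2z^2+O(z^3).
$$

Insert (4.3) into (3.5). The contribution of the remainder tends to $M(0)$ by dominated convergence. Since $e_d\cdot\beta e_g=1+\varkappa^2$, the contribution of the main term has the same limit as
$$
\frac{b(z)}{2\delta-p(z)}\,f'(0)\,a_\phi^2(1+\varkappa^2)^2 .
$$
By (4.1) and the identity $\delta(1+\varkappa^2)=2\varkappa$, this limit is $\varkappa a_0a_\phi f'(0)\,\delta\,Q'$. Together with (4.2), this proves the lemma. ∎

The set $\mathcal U$ need not contain all of $(1-\omega,1+\omega)$. We cross this interval by moving $r$ into the complex plane.

**Proposition 4.3.** *Under Assumption 2.1, the zeros of $M$ in $(1+\omega,\infty)$ are isolated.*

*Proof.* Choose $\eta>0$ with $[1-\omega,1-\omega+2\eta]\subset\mathcal U$ and $\eta<\omega$, and let $I=[1-\omega+\eta,\,2+\omega]$. Fix $\vartheta\in(0,\pi/2)$ with $\xi_+\tan\vartheta>1$ on $I$.

By Lemma 3.1, the system (2.2) extends to the rays $r=r_0+te^{\pm i\vartheta}$, $t\geq0$. For $z\in I$, the real parts of its limiting exponents along either ray are $\pm\xi_+\sin\vartheta$ in the positive channel. In the negative channel they are $\pm\kappa_-\cos\vartheta$ if $z\le1+\omega$, and $\pm\xi_-\sin\vartheta$ otherwise. Since $\kappa_-\le1$ in the first case and $\xi_-<\xi_+$ in the second, $-\xi_+\sin\vartheta$ is strictly the smallest.

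Each ray therefore has a unique line of fastest decaying solutions. By the roughness of exponential dichotomies [Co], this line depends holomorphically on $z$ near $I$. Let $h^\pm(z)$ be local holomorphic generators of the two lines, and put
$$
\mathcal M(z)=\Omega(\Psi^1,h^+)\,\Omega(\Psi^2,h^-)-\Omega(\Psi^1,h^-)\,\Omega(\Psi^2,h^+).
$$
Its zeros do not depend on the choice of generators. They are either isolated or fill $I$.

We claim that $\mathcal M$ and $M$ have the same zeros in $(I\cap\mathcal U)\setminus\{1+\omega\}$. For such $z$, choose $\mu$ with $\operatorname{Re}\kappa_-<\mu<2\delta$. Write $\hat\Psi=e^{\pm i\xi_+r}y$ in (3.6), and solve the Volterra equation along horizontal half-lines, as in Lemma 3.1.

The kernel is bounded in the positive channel and is $O(e^{t\operatorname{Re}\kappa_-})$ in the negative one. Only $W=O(e^{-2\delta\operatorname{Re}r})$ couples them. On a sufficiently distant half-plane we thus obtain a contraction in the norm
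$$
\sup|y_+|+\sup e^{\mu\operatorname{Re}r}|y_-| .
$$
Its solution has $y_+$ tending to an eigenvector of $A_{\omega+z}$ with eigenvalue $\pm i\xi_+$. These two solutions decay at the fastest rate on the respective rays, so we may take them as $h^\pm$.

On the real axis, $\Psi^k=O(e^{(\operatorname{Re}\kappa_-+\epsilon)r})$. The negative channel therefore does not contribute to $\Omega(\Psi^k,h^\pm)$ at infinity, and
$$
\Omega(\Psi^k,h^\pm)=\lim_{r\to\infty}[\rho^k_+,h^\pm_+].
$$
The identity $[a,c][b,d]-[a,d][b,c]=[a,b][c,d]$ gives $\mathcal M=M\cdot\lim[h^+_+,h^-_+]$. The last factor is nonzero, which proves the claim.

Suppose now that $M\equiv0$ on $(1+\omega,\infty)$. Then $\mathcal M\equiv0$ on $I$, so $M=0$ on $[1-\omega+\eta,1-\omega+2\eta]$. By analyticity, $M=0$ on $(0,1-\omega]$. This contradicts Lemma 4.2, (4.2) and Assumption 2.1. ∎

**Proof of Theorem 2.3.** Take $\mathcal Z=\{z>1+\omega:\ \mathsf aM\ne0\}$, and apply Lemma 4.1, Proposition 4.3, (3.8) and (3.9). We obtain $G=|\mathsf b|^2/|\mathsf a|^2$. ∎

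### 4.3. Amplified reflection by several solitary waves

In this subsection $n=1$ and $f'(0)=0$. We consider (2.2) on the whole line, with no parity restriction.

For $z>1+\omega$, every solution has amplitudes $(c_\pm,d_\pm)$ at each end, with $c$ moving to the right and $d$ to the left. Let $\mathsf T$ map the amplitudes at $+\infty$ to those at $-\infty$. It preserves $\Omega$ and the real subspace $\{d=\bar c\}$. Reflection symmetry gives $\mathsf T^{-1}=\Pi\mathsf T\Pi$, where $\Pi$ exchanges $c$ and $d$.

Let $o_\pm$ be the amplitude vector whose only nonzero entry is $c_\pm=1$, and put
$$
\Delta=(c_+\wedge c_-)(\mathsf To_+,\mathsf To_-).
$$

**Lemma 4.4.** *There is $z_0>1+\omega$ at which $\Delta\ne0$, $d_+(\mathsf To_-)\ne0$, and $\xi_+/\xi_-$ is irrational.*

*Proof.* The ratio $\xi_+/\xi_-$ is analytic and nonconstant. The number $\Delta$ is a nonzero multiple of the Evans function of the whole line. As in Lemma 4.1, it is nonzero on an open dense set. It remains to show that $d_+(\mathsf To_-)$ has isolated zeros.

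By Lemma 3.1, the potential in (2.2) is a power series in $e^{-2\delta|x|}$ for large $|x|$. Since $f'(0)=0$, this series starts no earlier than $e^{-4\delta|x|}$. Let $e_\pm=(1,\kappa_\pm/(1+E_\pm))$. The Frobenius method gives solutions
$$
g=e^{-\kappa_-x}\Big((0,e_-)+\sum_{j\ge2}g_je^{-2j\delta x}\Big)\quad(x\gg1),\qquad
k=e^{-\kappa_+x}\Big((e_+,0)+\sum_{j\ge2}k_je^{2j\delta x}\Big)\quad(x\ll-1).
$$
They are meromorphic in $\operatorname{Im}z>0$. Poles can occur only where two eigenvalues of $A(z)$ differ by $2j\delta$ with $j\ge2$. Hence $g$ and $k$ extend holomorphically to $z=0$ and to $(1+\omega,\infty)$. On this interval, $\Omega(g,k)$ is a nonzero multiple of $d_+(\mathsf To_-)$, by (3.7).

At $z=0$, comparison at $+\infty$ shows that $g$ is a combination of the translation and gauge modes:
$$
g=-\frac1{2a_\phi}\Big(\delta^{-1}(\phi',\phi')+(\phi,-\phi)\Big).
$$
As $x\to-\infty$, we therefore have $g\sim-e^{\delta x}(e_g,0)$, while $k\sim e^{-\delta x}(e_d,0)$. So $\Omega(g,k)=-2\varkappa\ne0$ at $z=0$. ∎

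Fix this $z_0$. Free propagation to the left acts on amplitudes by the torus $\mathbb T$ of maps
$$
t_\theta:(c_\pm,d_\pm)\mapsto(e^{-i\theta_\pm}c_\pm,\ e^{i\theta_\pm}d_\pm).
$$
The semigroup $\mathcal G$ generated by $\mathsf T$ and $\mathbb T$ describes finite trains of solitary waves. Let
$$
\mathcal F=|c_+|^2+|c_-|^2-|d_+|^2-|d_-|^2
$$
be the charge flux.

**Proposition 4.5.** *There is $g\in\mathcal G$ with $\mathcal F(go_+)<0$.*

*Proof.* Let $\mathcal V$ be the five-dimensional space of real 2-forms $\alpha$ with $\alpha\wedge\Omega=0$. It contains $e=j_+-j_-$, and $\mathcal F(\Psi)=2i\,e(\bar\Psi,\Psi)$ by (3.7). Define a scalar product on $\mathcal V$ by $\alpha\wedge\alpha'=\langle\alpha,\alpha'\rangle\,e\wedge e$. Pull-backs by $\Pi$ and by elements of $\mathcal G$ are isometries.

There is an orthogonal decomposition $\mathcal V=\mathbb Re\oplus\mathcal V_1\oplus\mathcal V_2$. The plane $\mathcal V_1$ is spanned by the real and imaginary parts of $c_+\wedge c_-$, and $\mathcal V_2$ by those of $c_+\wedge d_-$. The scalar product is positive on $\mathcal V_1$ and negative on $\mathcal V_2$. The torus fixes $e$ and rotates the two planes independently. The map $\Pi^*$ preserves both planes and sends $e$ to $-e$.

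For $g\in\mathcal G$, write $g^*e=\tau e+\alpha_1+\alpha_2$. Then
$$
\tau^2+|\alpha_1|^2-|\alpha_2|^2=1,\qquad \mathcal F(go_+)=\tau .
$$
The second identity holds because $\alpha_1$ and $\alpha_2$ only pair different channels. Suppose that $\tau(g)\ge0$ for all $g\in\mathcal G$.

The mirror image $\check g=\Pi g^{-1}\Pi$ belongs to $\mathcal G$. For $t\in\mathbb T$,
$$
\tau(g\,t\,\check g)=-\langle t^*g^*e,\ \Pi^*g^*e\rangle .
$$
Choose $t$ to minimize this expression, and put $g'=gt\check g$. Then
$$
\tau'=\tau^2-|\alpha_1|^2-|\alpha_2|^2=1-2|\alpha_1|^2 .
$$
Since $\tau'\ge0$, we get $|\alpha_1|^2\le1/2$ throughout $\mathcal G$. We also get
$$
|\alpha_1'|^2\ge1-\tau'^2\ge1-\tau'=2|\alpha_1|^2 .
$$
Iterating, we conclude that $\alpha_1=0$ for every $g\in\mathcal G$.

The span of all the forms $g^*e$ is invariant under $\mathsf T^*$ and $\mathbb T$. It is therefore either $\mathbb Re$ or $\mathbb Re\oplus\mathcal V_2$.

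In the first case $\mathsf T^*e=e$. Then $\mathsf T$ preserves $j_+$ and $j_-$, and hence each channel.

In the second case $\mathsf T^*$ preserves $\mathcal V_1$. It sends $c_+\wedge c_-$ to a multiple of one of the two isotropic forms $c_+\wedge c_-$ and $d_+\wedge d_-$. The latter is excluded by $\Delta\ne0$. Taking conjugates, we see that $\mathsf T$ preserves the kernel $\{d=0\}$ of $d_+\wedge d_-$.

In both cases $d_+(\mathsf To_-)=0$, contrary to Lemma 4.4. ∎

## 5. Construction of unstable eigenvalues

### 5.1. A solitary wave inside a distant mirror

Consider (2.2) with $\phi_L$ in place of $\phi$, in either setting of Lemma 3.2. Take the spectral parameter to be $z+w/L$, with $z$ in a compact subinterval of $\mathcal Z$ and $w$ in a compact subset of $\{\operatorname{Im}w>0\}$. All errors below are uniform in $z$ and $w$ as $L\to\infty$.

The matrices $e^{\pm rA(z+w/L)}$ are uniformly bounded for $r\le L$. The perturbations in (3.6) have a common integrable majorant and converge locally uniformly. Hence the coordinates of $r^\ell\Psi^k$ at $r=L$ are
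$$
\big(c^k_\pm e^{i\Theta_\pm},\ \overline{c^k_\pm}e^{-i\Theta_\pm}\big)+o(1),\qquad\Theta_\pm=L\xi_\pm(z)+w\,\xi'_\pm(z).\tag{5.1}
$$

Up to $o(1)$, the condition to be imposed at $r=L$ has the form
$$
d=\varrho_\pm(z)\,c\qquad\text{in each channel}.\tag{5.2}
$$
For a box this is just the boundary condition, and $|\varrho_\pm|=1$ because that condition is real.

For the potential $V_0(r-L)$, the condition is decay at infinity. Beyond the support of the potential, $K+W$ is $o(1)$ in $L^1$, so the plane of decaying solutions there tends to $\{d=0\}$. On the support, which has fixed length, the system tends to two uncoupled one-dimensional Dirac equations with mass $1+V_0$. These conserve $|c|^2-|d|^2$. Thus (5.2) holds with their reflection coefficients $\varrho_\pm$, and $|\varrho_\pm|<1$.

By (5.1) and (5.2), the eigenvalues are the zeros of a holomorphic function of $w$ equal to
$$
\bar{\mathsf a}-\mathsf b\,\zeta_+-\bar{\mathsf b}\,\zeta_-+\mathsf a\,\zeta_+\zeta_-+o(1),\qquad \zeta_\pm=\varrho_\pm e^{i\theta_\pm+2iw\xi_\pm'},\qquad\theta_\pm=2L\xi_\pm(z).\tag{5.3}
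$$

**Proposition 5.1.** *Let $z_0\in\mathcal Z$ and $|\varrho_+(z_0)|>G(z_0)^{-1/2}$. There is $y>0$ such that, for every $\eta>0$ and all large $L$, at least $c_\eta L$ eigenvalues satisfy $|L\operatorname{Re}\lambda-y|<\eta$ and $|\operatorname{Im}\lambda+z_0|<\eta$, with $c_\eta>0$. For a box, $y=\gamma(z_0)$.*

*Proof.* First regard $\theta=(\theta_+,\theta_-)$ as an independent variable. At $z_0$, write $\mathsf a=|\mathsf a|e^{i\chi_a}$ and $\mathsf b=|\mathsf b|e^{i\chi_b}$. Choose $\theta^0$ so that
$$
\varrho_\pm e^{i\theta^0_\pm}=|\varrho_\pm|e^{-i(\chi_a\pm\chi_b)}.
$$
At $w=iy$, the main term of (5.3) is then $e^{-i\chi_a}$ times
$$
|\mathsf a|(1+t_+t_-)-|\mathsf b|(t_++t_-),\qquad t_\pm=|\varrho_\pm|e^{-2y\xi'_\pm}.
$$
At $y=0$ this equals
$$
(|\mathsf a|-|\mathsf b||\varrho_+|)+|\varrho_-|(|\mathsf a||\varrho_+|-|\mathsf b|)<0 .
$$
As $y\to\infty$ it tends to $|\mathsf a|>0$, because $\xi_\pm'>0$. So it has a zero $y>0$. When $|\varrho_\pm|=1$, the equation for $y$ is (2.4).

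By Rouché's theorem, there are neighborhoods $I$ of $z_0$ and $\mathcal O\subset(\mathbb R/2\pi\mathbb Z)^2$ of $\theta^0$ with the following property. If $L$ is large, $z\in I$, and $2L(\xi_+(z),\xi_-(z))\in\mathcal O$, then (5.3) has a zero with $|w-iy|<\eta$. Call such $z$ admissible.

For $(m_+,m_-)\in\mathbb Z^2\setminus\{0\}$, the function $m_+\xi_++m_-\xi_-$ is analytic and nonconstant. Therefore
$$
\int_Ie^{2iL(m_+\xi_++m_-\xi_-)}\,dz\to0\qquad(L\to\infty).
$$
By Weyl's criterion, the measure of the admissible set stays bounded below for all large $L$. Each admissible $z$ lies within $O(1/L)$ of an eigenvalue parameter $z+w/L$. Hence there are at least $c_\eta L$ distinct ones. ∎

This proves the linear part of Theorem 2.4.

For Theorem 2.5 we use a weak Bragg reflector. Fix $z_0\in\mathcal Z$, and write $E=\omega+z_0$ and $\xi=\xi_+(z_0)$. In the coordinates (2.3), the Dirac equation with mass $1+V_0$ is
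$$
c'=i\xi c-\frac{iV_0}{\xi}(c+Ed),\qquad d'=-i\xi d+\frac{iV_0}{\xi}(d+Ec).
$$
Take $V_0(x)=\epsilon\,h(\epsilon x)\cos2\xi x$, with $0\le h\in C_c^\infty(0,1)$. Put $C=e^{-i\xi x}c$ and $D=e^{i\xi x}d$. As $\epsilon\to0$, averaging in the variable $\epsilon x$ gives the system
$$
\dot C=-\frac{iE}{2\xi}hD,\qquad \dot D=\frac{iE}{2\xi}hC .
$$
Consequently,
$$
|\varrho_+(z_0)|\to\tanh\Big(\frac E{2\xi}\int h\Big).
$$
Choose $h$ so that this limit exceeds $G(z_0)^{-1/2}$. Then take $\epsilon$ small, and finally $L$ large. Since $\|V_0\|_{C^j}=O(\epsilon)$, Lemma 3.2 and Proposition 5.1 give the linear part of Theorem 2.5.

### 5.2. Clusters

We prove Theorem 2.6(1). The torus preserves both $\mathcal F$ and the plane $\{d=0\}$. By Proposition 4.5, there is thus a product
$$
g=\mathsf T\,t_{\theta_1}\mathsf T\cdots t_{\theta_{m-1}}\mathsf T
$$
such that $g\{d=0\}$ contains a vector with $\mathcal F<0$.

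The number $(c_+\wedge c_-)(go_+,go_-)$ is a trigonometric polynomial in the $\theta_j$ whose extreme coefficient is $\Delta^m\ne0$. After a small change of the angles, it is nonzero. Then
$$
g\{d=0\}=\{d=\mathsf Rc\},\qquad\|\mathsf R\|>1 .
$$

The form $\Omega$ vanishes on this plane, so $\operatorname{diag}(1,-1)\mathsf R$ is symmetric. By Takagi's factorization, this matrix maps some $c\neq0$ to $\|\mathsf R\|\bar c$. Hence $Z_0\mathsf R$ has the eigenvalue $\|\mathsf R\|$ for some diagonal unitary matrix $Z_0$.

Let $Z(w)=\operatorname{diag}(e^{2iw\xi_+'},e^{2iw\xi_-'})$. The spectral radius of $Z(iy)Z_0\mathsf R$ exceeds $1$ at $y=0$ and tends to zero as $y\to\infty$. It therefore equals $1$ at some $y>0$. After multiplying $Z_0$ by a phase, the entire function
$$
w\mapsto\det\big(1-Z(w)Z_0\mathsf R\big)\tag{5.4}
$$
vanishes at $iy$. It does not vanish identically.

Fix a small $\eta>0$. Since $\xi_+/\xi_-$ is irrational, for all large $L$ we can choose $0<x_1<\dots<x_m$ such that, as $L\to\infty$,
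$$
x_1/L\to1,\qquad\operatorname{diag}(e^{2i\xi_\pm x_1})\to Z_0,
$$
$$
(x_{j+1}-x_j)/L\to\eta,\qquad (x_{j+1}-x_j)(\xi_+,\xi_-)\to\theta_j\pmod{2\pi}.
$$
Place $N=2m$ solitary waves at the points $\pm x_j$. The potential of the linearization at their sum differs from the sum of the individual potentials by $O(e^{-cL})$ in $L^1$.

At the spectral parameter $z_0+w/L$, with $\operatorname{Im}w>0$, transport the plane of solutions decaying at $+\infty$ to $x=0$. An eigenfunction in $X$ exists when this plane meets $\{c=d\}$ nontrivially. As in (5.1), free propagation across the gaps is uniformly bounded, and each solitary wave contributes $\mathsf T+o(1)$.

The determinant expressing this condition therefore converges locally uniformly in $w$. Its limit is obtained by replacing each $\theta_j$ in $g$ by $\theta_j+\eta w(\xi_+',\xi_-')$. For $\eta=0$ the limit is a nonvanishing multiple of (5.4). Apply Hurwitz's theorem, first for small $\eta$ and then for large $L$. We obtain a zero near $iy$, and thus an eigenvalue with
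$$
\operatorname{Re}\lambda\ge y/(2L),\qquad|\lambda|\le C .
$$
Renaming $\eta L/2$ as $L$ completes the proof. ∎

### 5.3. Sharpness of the growth rate

As in [CPS], write the linearized equation for $R=(\operatorname{Re}\rho,\operatorname{Im}\rho)$ as $\dot R=\mathbf{JL}R$, and put $\boldsymbol\phi=(\phi,0)$.

**Proposition 5.2.** *Let $n=1$. Suppose that on the line, for $R$ with components in $X$,*
$$
\|e^{t\mathbf{JL}}R\|_{L^2}\le C\big(\|R\|_{L^2}+t\,|\langle\boldsymbol\phi,R\rangle|\big),\qquad t\ge0 .
$$
*Then, on the circle of size $L\gg1$, all eigenvalues in the class $X$ satisfy $\operatorname{Re}\lambda\le C'/L$.*

The hypothesis says that only the phase can drift. It is the bound obtained in [CPS, §§3.2 and 5.2] under the assumptions of that paper.

*Proof.* Split the data into its parts in $|x|\le L/2$ and $|x|>L/2$. For $t\le L/4$, evolve the first part by $e^{t\mathbf{JL}}$ and the second by the free flow. Call the sum $P(t)$, so that $\|P(t)\|\le CL$.

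By finite speed of propagation, the two parts stay in $|x|\le3L/4$ and $|x|\ge L/4$, respectively. By Lemma 3.2, $P(t)$ solves the linearized equation on the circle up to an error $O(e^{-cL})$. Duhamel's formula shows that the true propagator equals $P(t)+O(e^{-c'L})$.

An eigenfunction $R$ with $\lambda\ne0$ is orthogonal to $(\phi_L,0)$, which lies in the kernel of the adjoint. The pairing of its first part with $\boldsymbol\phi$ is therefore $O(e^{-cL})\|R\|$. Thus $\|P(t)R\|\le C\|R\|$, and $e^{L\operatorname{Re}\lambda/4}\le C$. ∎

## 6. Proof of nonlinear instability

### 6.1. End of the proofs of Theorems 2.4 and 2.5

We use the following result [HPW, Theorem 2]. Let a map of a Banach space satisfy $T(x_0+y)=x_0+By+O(\|y\|^2)$ near $x_0$, where $B$ is bounded and has spectral radius greater than one. Then the fixed point $x_0$ is Lyapunov unstable.

Let $\mathcal H$ be the domain in $X$ of the selfadjoint operator $D_m$ if $n=1$, and of $D_m^2$ if $n=2,3$. Its norm is equivalent to that of $H^1$ or $H^2$, and these spaces are algebras.

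The nonlinearity $\mathcal N=f(|v|^2-|u|^2)\,(v,-u)$ preserves $\mathcal H$. Only the bag condition needs checking. If $u(L)=v(L)$, then $\mathcal N(L)=0$ and $D_m\mathcal N(L)$ is a multiple of $(u(L),v(L))$. So both $\mathcal N$ and $D_m\mathcal N$ satisfy the condition.

It follows that the map $\psi(0)\mapsto e^{i\omega}\psi(1)$ is smooth near its fixed point $\phi_L\in\mathcal H$. It commutes with phase rotations. Compose it with the rotation which returns to the slice $\operatorname{Im}\langle\phi_L,\psi\rangle=0$.

The derivative of the resulting map of the slice is the linearized time-one map taken modulo $i\phi_L$. It has an eigenvalue $e^\lambda$ with $|e^\lambda|>1$. Hence $\phi_L$ is an unstable fixed point. On the slice near $\phi_L$, the distance to $\phi_L$ is comparable to the distance to its orbit. This proves orbital instability. ∎

### 6.2. End of the proof of Theorem 2.6

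Let $\lambda$ be the eigenvalue from Section 5.2, and put
$$
t_*=\frac{\log(1/\varepsilon)}{\operatorname{Re}\lambda}\le CL^{3/2}.
$$
Let $Y$ be a corresponding adjoint eigenfunction with $\|Y\|_{L^2}=1$. Its equation gives $\|Y\|_{H^1}\le C$.

Let $R(t)$ consist of the real and imaginary parts of $e^{i\omega t}\psi(t)-\Phi$. Take $R(0)$ to be a multiple of $\operatorname{Re}Y$ or $\operatorname{Im}Y$, chosen so that
$$
\|R(0)\|_{H^1}=\varepsilon,\qquad|\langle Y,R(0)\rangle|\ge c\varepsilon .
$$

Suppose that the conclusion fails on $[0,t_*]$. At each integer time $k$, choose a sum $\Phi_k$ of $N$ translated and rotated copies of $\phi$ within $\varepsilon^{2/3}$ of $e^{i\omega k}\psi(k)$, starting with $\Phi_0=\Phi$.

While $\Phi_k$ is close to $\Phi$, one of its centers lies within a bounded distance of each $x_j$. Its centers are then $L/2$ apart, so it solves the stationary equation up to $O(e^{-cL})$. Local well-posedness gives
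$$
\|e^{i\omega t}\psi(t)-\Phi_k\|_{H^1}\le C\varepsilon^{2/3},\qquad k\le t\le k+1 .
$$
By induction, the solution exists on $[0,t_*]$ and satisfies
$$
\|R(t)\|_{H^1}\le C\varepsilon^{2/3}t_*=o(1).\tag{6.1}
$$

Consequently $q(t)=\langle Y,R(t)\rangle$ obeys $\dot q=\lambda q+O(\varepsilon^{4/3}t_*^2+e^{-cL})$. Integrating and using $e^{-\sqrt L}\le\varepsilon\le L^{-13}$, we obtain
$$
|e^{-\lambda t_*}q(t_*)-q(0)|\le C\big(L^4\varepsilon^{4/3}+Le^{-cL}\big)=o(\varepsilon).
$$
Since $|e^{\lambda t_*}|=1/\varepsilon$, this gives $|q(t_*)|\ge c/2$, contradicting (6.1). ∎

## Appendix: The exceptional nonlinearity

We prove Theorem 2.7. The letters $c,d,w,q,\mu,\eta,\theta$ have new meanings here.

Let $n=1$, and let $F$ be the antiderivative of $f$ with $F(0)=0$. The stationary equation has the first integral $\omega|\phi|^2=s-F(s)$, so $s>0$. Put
$$
\mu=1-f(s),\qquad q=sf'(s),\qquad c=1-\frac{F(s)}s,\qquad d=c-\mu,\qquad w=\frac{2\omega uv}{s}.
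$$
Then $w^2=c^2-\omega^2$, and
$$
s'=-2ws,\qquad c'=2dw,\qquad w'=2dc,\qquad d'=2w(d-q).
$$

In (4.4), write $R=\eta\,(v,u)-P\,(u,v)$ and $S=D\,(v,-u)-\theta\,(u,-v)$. The system becomes
$$
\eta'=-z\theta+2cP,\qquad\theta'=z\eta+2dD,
$$
$$
P'=2wP-zD-2q\eta,\qquad D'=2wD+zP-2\mu\theta .
$$
For the two regular solutions, write $\{a,b\}=s(a^1b^2-a^2b^1)$. The identity $\Omega=0$ reads $\{\eta,P\}+\{\theta,D\}=0$, and
$$
\omega j_+=c\{\eta,\theta\}+c\{P,D\}-w\big(\{\eta,D\}-\{\theta,P\}\big).
$$

Define
$$
F_1=(c+d)\{\eta,\theta\}+(c-s)\{P,D\}-w\big(\{\eta,D\}-\{\theta,P\}\big),
$$
$$
F_2=sc\,\{\eta,P\},\qquad F_3=s\,\{wP-d\eta,\ wD-c\theta\}.
$$
For any $f$, differentiation gives
$$
\begin{aligned}
F_1'&=2\big(d^2-q(c-s)\big)\{\eta,D\}+2\big(\mu(c-s)-c^2\big)\{\theta,P\},\\
F_2'&=-zsc\big(\{\eta,D\}+\{\theta,P\}\big)-2ws\mu\{\eta,P\},\\
F_3'&=2zws\mu\{\eta,P\}.
\end{aligned}
$$

For $f=f_*$ we have $c=e^{-T}$. This decreases from $1$ to $1/e$ as $T$ goes from $0$ to $1$, so solitary waves exist for all $\omega\in(1/e,1)$ (see [CPS, Proposition 3.2]). Moreover,
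$$
s=cT,\qquad\mu=c\,\frac{1-2T}{1-T},\qquad d=\frac{cT}{1-T},\qquad q=\frac{cT(2-3T+2T^2)}{(1-T)^3}.
$$
Both coefficients in $F_1'$ then equal $-4sc$. Hence
$$
F_1-\frac4zF_2-\frac4{z^2}F_3
$$
is constant in $x$.

This constant is zero, because $\theta=P=w=0$ at $x=0$. For $z>1+\omega$ the brackets are bounded, so the limit at infinity is $\omega M(z)$. Therefore $M\equiv0$. Both $j_+$ and $j_-$ then vanish at infinity on the plane of regular solutions, and (3.7) gives $|c_\pm|=|d_\pm|$.

For the converse, rescale so that $f'(0)=2=f_*'(0)$. For $\omega$ near $1$, the variable $c$ parametrizes the half-line $x>0$, and
$$
\omega Q(\omega)=\int_\omega^1\frac{c\,|ds/dc|}{\sqrt{c^2-\omega^2}}\,dc .
$$
In particular, $Q(\omega)\to0$ as $\omega\to1$. Failure of condition 2 means $Q'=-1/\delta$, so $Q=\arccos\omega$.

By Proposition 4.3, the nonlinearity $f_*$ also violates condition 2, and so it has the same charge function. The Abel transform is injective, so $f$ and $f_*$ give the same function $s(c)$ near $c=1$. By analyticity, $f=f_*$. ∎
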